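\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bz}{{\bar z}}
\newcommand{\tz}{{\tilde z}}
\newcommand{\bt}{{\bar\theta}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\newtheorem*{result*}{Main Result}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}

\title{Timelike supersymmetric solutions of three-dimensional $N>4$ supergravity with arbitrary gauging}
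\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the local form of every timelike supersymmetric solution of three-dimensional supergravity with $N>4$, for an arbitrary Chern--Simons gauging. The Killing spinor equations reduce to an overdetermined system on a Riemann surface, and we show that the constraints on the embedding tensor make it compatible. Its solutions are real analytic and correspond one-to-one to $\frac12\dim G/K$ free holomorphic functions, from which they are computed by a convergent iteration. For the ungauged half-maximal theory we give the general solution in closed form, in terms of $4n$ functions, together with the exact number of its supersymmetries. The known classification of this theory by Liouville and Toda blocks turns out to be incomplete.
\end{abstract}

\tableofcontents

\section{Introduction}

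Supersymmetric backgrounds are among the few solutions of a supergravity theory that one can hope to describe completely, because a Killing spinor trades most field equations for first-order ones. Three dimensions is a natural place to try. All bosonic degrees of freedom are scalars, and for $N>4$ they take values in a symmetric space $G/K$ \cite{MS,dWTN}. A gauging adds Chern--Simons vectors and a potential, and is specified by a constant embedding tensor $\Theta$ \cite{NS16,NS8,dWHS}. The square of a Killing spinor is a null or a timelike Killing vector. This paper is about the timelike case.

Deger, Samtleben and Sar{\i}o\u{g}lu \cite{DSS} applied the method of spinor bilinears to the half-maximal theory, $G=\SO(8,n)$. For gaugings defined by a four-form they found the canonical frame, the form of the scalar current and a two-dimensional equation for the gauge field. They left open the integrability of these conditions in the gauged theory.

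De Boer, Mayerson and Shigemori \cite{dBMS} showed that in the ungauged maximal theory the component $P_z$ of the scalar current is nilpotent, and listed its possible orbits. Deger, Moutsopoulos, Samtleben and Sar{\i}o\u{g}lu \cite{DMSS} used this idea in the ungauged half-maximal theory. They concluded that every timelike solution is a direct sum of at most four Liouville or $\SU(3)$ Toda blocks, and so depends on at most eight functions. They also noted that the nilpotency argument fails after gauging, and posed that case as an open problem.

Other work treats an ansatz in the ungauged maximal theory \cite{Mou} and particular gauged models with less supersymmetry \cite{AZS,KOC,DD}. One gauged half-maximal theory is known to contain superstrata that depend on holomorphic functions \cite{MWW,HW}. We know of no earlier general solution for an arbitrary gauging.

We do not bring $P_z$ to a normal form. We fix the Killing spinor instead, which defines a grading of $\g^\CC$ (compare \cite{DSS} and footnote 6 of \cite{dBMS}). The scalars and the spinor together define a map to a complex homogeneous space. In the ungauged theory, supersymmetry says that this map is holomorphic and horizontal. These two conditions are familiar from the twistor construction of minimal surfaces \cite{Calabi,Bryant} and from period maps \cite{Griffiths}. A gauging deforms both. Horizontality is then an extra equation imposed on a system that is already determined, and our central step is to prove that it is propagated.

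\begin{result*}
Consider a three-dimensional supergravity with $N>4$ and scalar manifold $G/K$ of dimension $d$.
\begin{enumerate}
\item For every embedding tensor, the timelike supersymmetric solutions are real analytic. Once frames are fixed at a point, the solutions near that point, with a chosen Killing spinor, correspond one-to-one to an element of $G$ and $d/2$ arbitrary holomorphic functions that vanish there. A convergent iteration produces the solution from these data.
\item In the ungauged $\SO(8,n)$ theory the data form an $n\times4$ matrix $X(z)$. The metric is
\[
\dd s^2=-\dd t^2+\det\big(1-X^\dagger X+U^\dagger U\big)\,\dd z\,\dd\bz ,\qquad U=\int_0^z X^T\dd X ,
\]
and the scalars are given by \eqref{eq:closed}. If the columns of $X$ span a space of functions of dimension $0,1,2,3$ or $4$, the solution preserves exactly $16,8,4,2$ or $2$ real supersymmetries, respectively.
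\end{enumerate}
\end{result*}

The first part solves the problem posed in \cite{DSS,DMSS}, and covers the gauged maximal theory as well. The second part corrects the classification of \cite{DMSS}, which misses solutions already for $n=1$.

Section~\ref{sec:setup} reduces the equations to two dimensions, and section~\ref{sec:integrability} proves their compatibility. Section~\ref{sec:data} constructs the general solution. Section~\ref{sec:ungauged} specializes it to the ungauged half-maximal theory, and section~\ref{sec:discussion} collects some comments. The spinor computation is in appendix~\ref{app:spin}, and the algebraic identity behind the compatibility is proved in appendix~\ref{app:ward}.

\section{Set up}\label{sec:setup}

\subsection{Theory}

The matter-coupled theories with $N>4$ are the following \cite{dWTN}, where $n\ge1$:
\[
\begin{array}{c|ccccccc}
N&5&6&8&9&10&12&16\\\hline
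G&\mathrm{Sp}(2,n)&\SU(4,n)&\SO(8,n)&F_{4(-20)}&E_{6(-14)}&E_{7(-5)}&E_{8(8)}\\
d/2&4n&4n&4n&8&16&32&64
\end{array}
\]
In each case $\g=\kk\oplus\pp$ and $\kk=\so(N)\oplus\kk'$. The supersymmetry parameters lie in $\RR^N$, on which $\kk'$ acts trivially. We write $u\wedge v\in\so(N)$ for the map $x\mapsto u\,(v\cdot x)-v\,(u\cdot x)$. We normalize the invariant form on $\g$ by
\begin{equation}\label{eq:form}
\ip{u\wedge v}{\xi}=v\cdot\xi u\qquad(\xi\in\kk),
\end{equation}
so that it is positive on $\pp$. The space $\pp$ is a sum of spinor modules of $\so(N)$. The gamma matrices $\Gamma(u)$, which map it to the dilatino module, satisfy
\begin{equation}\label{eq:cliff}
\Gamma(u)^T\Gamma(v)=u\cdot v+2\ad(u\wedge v)\quad\text{on }\pp .
\end{equation}
All operations are extended complex linearly.

We absorb the coupling constant in the embedding tensor and view it as a symmetric endomorphism $\Theta$ of $\g$. The gauge field $A$ takes values in its image $\g_\Theta$. For a coset representative $\cV\in G$ we define
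\[
\cA=\cV^{-1}(\dd+A)\cV=Q+P,\qquad T=\Ad_\cV^{-1}\Theta\Ad_\cV ,
\]
with $Q\in\kk$ and $P\in\pp$, and we put $T(\xi,\xi')=\ip{\xi}{T\xi'}$. Supersymmetry imposes two constraints \cite{dWHS}. The quadratic constraint is the gauge invariance of $\Theta$,
\begin{equation}\label{eq:quad}
[T\xi,T\xi']=T[T\xi,\xi'],\qquad\text{whence}\qquad T[T\xi,\xi]=0 .
\end{equation}
The linear constraint says that for every $\cV$ there are a symmetric $N\times N$ matrix $S$ and a four-form $\Xi$ on $\RR^N$ such that
\begin{equation}\label{eq:lin}
(T\xi)_{\so(N)}=S\xi+\xi S+\Xi(\xi)\qquad(\xi\in\so(N)).
\end{equation}
Here $\Xi(\xi)$ is the contraction of the four-form with $\xi$.

For a function $h$ on $G$, let $\delta_\xi h=\ip{\grad h}{\xi}$ be its derivative along $\cV\mapsto\cV e^{s\xi}$. Then $[\delta_\xi,\delta_{\xi'}]=\delta_{[\xi,\xi']}$, and
\begin{equation}\label{eq:grad}
\grad T(\xi,\xi')=[\xi,T\xi']+[\xi',T\xi].
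\end{equation}
If $h$ is built from $T$, gauge invariance gives the chain rule $\dd h=\delta_\cA h$. This holds for any $\g_\Theta$-valued gauge field.

We use signature $(-++)$. The vector field equation and the two Killing spinor equations are
\begin{align}
&\cF^\cA\equiv\dd\cA+\cA\wedge\cA=-\tfrac12\,T{*P},\label{eq:dual}\\
&\nabla\epsilon+Q\epsilon+e^a\gamma_aS\epsilon=0,\label{eq:gravitino}\\
&\Gamma(\gamma^a\epsilon)P_a=M(\epsilon).\label{eq:dilatino}
\end{align}
The dilatino shift $M$ is characterized by
\begin{equation}\label{eq:M}
\Gamma(u)^TM(v)=\big(2\grad S(u,v)+T(u\wedge v)\big)_\pp\qquad\text{for all }u,v .
\end{equation}
These are the equations of \cite{dWHS} without indices. Up to normalization, $S$ and $M$ are the tensors called $A_1$ and $A_2$ there. For $N=8$, compare (2.17), (2.22) and (2.23) of \cite{DSS}. We shall not need the explicit Einstein and scalar equations. All fields are assumed smooth, and all statements are local.

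\subsection{Timelike backgrounds}

We combine the two real spacetime components of $\epsilon$ into $\zeta\in\CC^N$ and put $\theta=e^1+ie^2$. If the bilinear vector $V$ of $\epsilon$ is timelike, we can choose the frame and the $K$ gauge so that (see appendix~\ref{app:spin})
\begin{equation}\label{eq:spinor}
V=fe_0,\qquad\zeta=\sqrt f\,\sigma,\qquad\sigma\cdot\sigma=0,\quad\sigma\cdot\bar\sigma=1 ,
\end{equation}
with $f>0$ and $\sigma$ a fixed vector. Define
\[
H=\sigma\wedge\bar\sigma,\qquad J=iH\in\so(N).
\]
Then $\bar H=-H$ and $\ip HH=1$. The eigenspaces of $\ad H$ give a grading
\[
\g^\CC=\g_{-1}\oplus\g_{-1/2}\oplus\g_0\oplus\g_{1/2}\oplus\g_1,\qquad\pp^\CC=\g_{-1/2}\oplus\g_{1/2},
\]
which complex conjugation reverses. We write $\xi^{(j)}$ for the component of $\xi$ in $\g_j$. The space $\g_1$ is spanned by the elements $E_+=\sigma\wedge v$, where $v$ is a real unit vector orthogonal to $\sigma$.

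Decompose $S\sigma=a\sigma+w\bar\sigma+b$, with $b$ orthogonal to $\sigma$ and $\bar\sigma$. The function $a$ is real. From \eqref{eq:form} and \eqref{eq:lin},
\begin{equation}\label{eq:aw}
w=-T(E_+,E_+),\qquad 2a=T(H,H),\qquad(TH)_\kk\,\sigma=2a\sigma+b .
\end{equation}
The function $w$ plays the role of a superpotential. Its gradient is $\Lambda=\grad w$.

\begin{lemma}\label{lem:w}
We have $\Lambda\in\g_{\ge0}$, $\Lambda^{(0)}=2wH$, $\Lambda^{(1)}=2\sigma\wedge b$ and $T\Lambda=0$. For $\xi\in\g_{\ge0}$,
\begin{equation}\label{eq:deltaw}
\delta_\xi w=2\ip H\xi w,\qquad\delta_\xi\Lambda=2\ip H\xi\Lambda+[\Lambda,\xi].
\end{equation}
\end{lemma}

\begin{proof}
If $\xi\in\g_{>0}$, then $[\xi,E_+]=0$, so $\delta_\xi w=0$. If $\xi\in\kk^\CC$, then $\delta_\xi w=2S(\xi\sigma,\sigma)=2\ip{\sigma\wedge S\sigma}{\xi}$. This gives the components of $\Lambda$ and the first equation of \eqref{eq:deltaw}. The second follows from $\delta_\xi\delta_{\xi'}w=\delta_{\xi'}\delta_\xi w+\ip{\Lambda}{[\xi,\xi']}$. Finally $\Lambda=-2[E_+,TE_+]$ by \eqref{eq:grad}, and $T$ annihilates this by \eqref{eq:quad}.
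\end{proof}

\subsection{Timelike Killing spinors}

The following reduction extends that of \cite[section 4]{DSS} to all $N>4$ and all embedding tensors, and expresses it through the grading.

\begin{theorem}\label{thm:reduction}
The solutions with a timelike Killing spinor \eqref{eq:spinor} are locally exactly the configurations
\begin{equation}\label{eq:fields}
e^0=f(\dd t+\omega),\qquad\theta=\lambda\,\dd z,\qquad A=B-\Theta(\Ad_\cV J)\,e^0 ,
\end{equation}
where $\cV,\lambda,f,\omega$ and the $\g_\Theta$ connection $B$ are defined on the $z$-plane and obey the following equations. With $\cB=\cV^{-1}(\dd+B)\cV$,
\begin{align}
&\cB_\bz-\tfrac12\bar\lambda\Lambda\in\g_{\le0},\label{eq:I}\\
&\partial_\bz\ln\lambda=2\ip H{\cB_\bz}-\bar\lambda w,\label{eq:II}\\
&\cF^\cB_{z\bz}=\tfrac14|\lambda|^2\,T\big(8aH+(TH)_\pp\big),\label{eq:III}\\
&\cB_z^{(1)}=0,\label{eq:IV}\\
&\partial_\bz\ln f=-\bar\lambda w,\qquad\dd\omega=-2iaf^{-1}|\lambda|^2\,\dd z\wedge\dd\bz .\label{eq:V}
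\end{align}
\end{theorem}

\begin{proof}
Put $\cB=\cA+TJ\,e^0$, and expand one-forms as $P=P_0e^0+P_\theta\theta+P_\bt\bt$. Appendix~\ref{app:spin} shows that the gravitino equation is equivalent to
\begin{gather}
\cB(e_0)^{(\pm1)}=0,\qquad\cB_\theta^{(1)}=0,\qquad\cB_\bt^{(1)}=\tfrac12\Lambda^{(1)},\label{eq:grav1}\\
\begin{gathered}
\dd\ln f=-\bar w\theta-w\bt,\qquad\dd(e^0/f)=-4af^{-1}e^1\wedge e^2,\\
\dd(\theta/f)=2\ip H\cB\wedge\theta/f .
\end{gathered}\label{eq:grav2}
\end{gather}

The dilatino equation reads $-i\Gamma(\sigma)P_0+2\Gamma(\bar\sigma)P_\bt=M(\sigma)$. Since $\Gamma(\sigma+\bar\sigma)^T$ is invertible, we lose nothing by applying $\Gamma(\sigma)^T$ and $\Gamma(\bar\sigma)^T$ separately. By \eqref{eq:cliff}, \eqref{eq:M} and $\grad a=[H,TH]$, the results are
\[
4P_\bt^{(1/2)}=2\Lambda^{(1/2)},\qquad-2iP_0^{(-1/2)}=-2(TH)^{(-1/2)} .
\]
As $P_0$ is real, the second equation means $P_0=-(TJ)_\pp$. The Killing spinor equations are therefore equivalent to \eqref{eq:grav2} together with
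\begin{equation}\label{eq:kse}
\cB(e_0)\in\g_0,\qquad\cB_\bt-\tfrac12\Lambda\in\g_{\le0},\qquad\cB_\theta^{(1)}=0 .
\end{equation}

Next we turn to the vector equation. Let $\mathcal D=\dd+\ad\cA$. By lemma~\ref{lem:w}, \eqref{eq:grav2} and \eqref{eq:kse},
\[
\mathcal D_\bt(fJ)=if\big(-wH-[H,\cB_\bt]\big)=\tfrac i2f\,(P_\bt-\Lambda).
\]
Now write $\cB=\cA+T(fJ)\,e^0/f$ and use $\mathcal DT=0$ and $T\Lambda=0$. This gives
\begin{align*}
\cF^\cB&=\cF^\cA+\tfrac i2T(P_\bt\bt-P_\theta\theta)\wedge e^0-4a\,TJ\,e^1\wedge e^2\\
&=\cF^\cA+\tfrac12T{*P}+\tfrac14T\big(8aH+(TH)_\pp\big)\,\theta\wedge\bt .
\end{align*}
So \eqref{eq:dual} holds if and only if $\cF^\cB$ equals the last term.

Let $L\subset K$ be the stabilizer of $H$. A local $L$ transformation, combined with a rotation of $\theta$, preserves \eqref{eq:spinor}. We use it and the gauge group to set $B(V)=0$ and $\cB(V)=0$. Then $\cV$ is invariant along $V=\partial_t$. So are $f$, $e^0$ and $\theta$, by \eqref{eq:grav2}, and so is $B$, because $\iota_V\cF^\cB=0$. In an isothermal coordinate $z$ the equations become \eqref{eq:fields}--\eqref{eq:V}. Conversely, these equations imply \eqref{eq:grav2}, \eqref{eq:kse} and \eqref{eq:dual}.

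The remaining field equations follow from the Killing spinor identities \cite{KO}. Vary the action along a Killing spinor and keep the terms linear in the fermions. Once \eqref{eq:dual} holds, invariance gives $\mathcal E^{\mu a}\gamma_a\epsilon=0$ and $\Gamma(\epsilon)\mathcal E=0$, where $\mathcal E^{\mu a}$ and $\mathcal E\in\pp$ are the Einstein and scalar equations. The first identity reads $i\mathcal E^{\mu0}\sigma+(\mathcal E^{\mu1}+i\mathcal E^{\mu2})\bar\sigma=0$, so $\mathcal E^{\mu a}=0$. The second gives $\mathcal E=0$, since $\Gamma(u)$ is invertible for real $u\neq0$.
\end{proof}

\section{Integrability}\label{sec:integrability}

Modulo gauge transformations, \eqref{eq:I}--\eqref{eq:III} contain as many equations as unknowns. There are two further conditions. Equation \eqref{eq:IV}, which we call horizontality, adds $N-2$ complex equations. In addition, \eqref{eq:V} prescribes both derivatives of the real function $f$. We now show that neither condition leads to an obstruction.

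The key is an identity which is essentially an off-diagonal component of the supersymmetric Ward identity. We derive it from \eqref{eq:quad} and \eqref{eq:lin} in appendix~\ref{app:ward}. Here $\delta_{\bar\Lambda}$ means $\delta_\xi$ evaluated at $\xi=\bar\Lambda$.

\begin{lemma}\label{lem:ward}
At every point of $G$, $\;(\delta_{\bar\Lambda}\Lambda)^{(1)}=\big(T(8aH+(TH)_\pp)\big)^{(1)}$.
\end{lemma}

\begin{theorem}\label{thm:propagation}
Assume only \eqref{eq:I}, \eqref{eq:II} and \eqref{eq:III}. Then \eqref{eq:V} can be solved for $f$ and $\omega$. Moreover, $C=\cB_z^{(1)}$ satisfies the linear homogeneous equation
\begin{equation}\label{eq:prop}
\partial_\bz C+[\cB_\bz^{(0)},C]-\bar\lambda w\,C=0 .
\end{equation}
\end{theorem}

\begin{proof}
By the conjugate of \eqref{eq:I}, $\cB_z=\cC+\frac12\lambda\bar\Lambda$ with $\cC\in\g_{\ge0}$. Note that $\cC^{(1)}=C$ and $\bar\Lambda^{(0)}=-2\bar wH$. The conjugate of \eqref{eq:II} becomes
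\[
\partial_z\ln\bar\lambda=-2\ip H\cC+\lambda\bar w .
\]
The chain rule and \eqref{eq:deltaw} then give
\begin{align}
\partial_z(\bar\lambda w)&=|\lambda|^2\big(|w|^2+\tfrac12\ip\Lambda{\bar\Lambda}\big),\label{eq:dw}\\
\partial_z(\bar\lambda\Lambda)&=\bar\lambda[\Lambda,\cC]+|\lambda|^2\big(\bar w\Lambda+\tfrac12\delta_{\bar\Lambda}\Lambda\big).\label{eq:dL}
\end{align}
The right-hand side of \eqref{eq:dw} is real. Hence the real one-form $\lambda\bar w\,\dd z+\bar\lambda w\,\dd\bz$ is closed, and $f$ exists. The equation for $\omega$ is always locally solvable in two dimensions.

Now take the degree one part of the curvature, with $\cB_\bz=\bar\cC+\frac12\bar\lambda\Lambda$ and $\bar\cC\in\g_{\le0}$:
\[
\cF^{\cB\,(1)}_{z\bz}=\tfrac12\partial_z(\bar\lambda\Lambda^{(1)})-\partial_\bz C+[C,\bar\cC^{(0)}]+\tfrac12\bar\lambda[\cC,\Lambda]^{(1)}-\tfrac12|\lambda|^2\bar w\Lambda^{(1)} .
\]
When we insert \eqref{eq:dL}, the terms in $[\cC,\Lambda]$ and in $\bar w\Lambda$ cancel. What remains is
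\[
\cF^{\cB\,(1)}_{z\bz}=-\partial_\bz C-[\bar\cC^{(0)},C]+\tfrac14|\lambda|^2(\delta_{\bar\Lambda}\Lambda)^{(1)} .
\]
By \eqref{eq:III} and lemma~\ref{lem:ward}, the last term equals the left-hand side. Since $\bar\cC^{(0)}=\cB^{(0)}_\bz-\bar\lambda wH$, this is \eqref{eq:prop}.
\end{proof}

\section{Holomorphic data}\label{sec:data}

\subsection{Complex coordinates}

Let $R\subset G^\CC$ be the subgroup generated by $\g_{\le0}$. The form $2\ip H\cdot$ is a character of $\g_{\le0}$. Near the identity it integrates to an additive homomorphism $\ell:R\to\CC$. The local $L$ symmetry of our equations acts by $\cV\mapsto\cV k$ and $\lambda\mapsto e^{\ell(k)}\lambda$.

Near a given $\cV_0\in G$ there is a unique factorization
\begin{equation}\label{eq:factor}
\cV=\cV_0\,m\,r,\qquad m=e^{X+Y},\qquad X\in\g_{1/2},\quad Y\in\g_1,\quad r\in R ,
\end{equation}
with $m$ and $r$ close to $1$. The variables
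\[
\varphi=(X,Y,\kappa),\qquad\kappa=\ln\lambda-\ell(r),
\]
are $L$-invariant. The Lie algebra of $L$ is $\g\cap\g_{\le0}$, and $\dim_\RR G/L=2\dim_\CC\g_{>0}$. Hence $(X,Y)$ are local complex coordinates on $G/L$. We fix the $L$ gauge by an analytic local section through $\cV_0$. Then $\cV$, $r$ and $\lambda$ are analytic functions of $\varphi$ and $\bar\varphi$.

From \eqref{eq:factor},
\[
\cB=\Ad_r^{-1}\Big(\dd X+\dd Y-\tfrac12[X,\dd X]+\Ad^{-1}_{\cV_0m}B\Big)+r^{-1}\dd r .
\]
The map $\Ad_r$ preserves $\g_{\le0}$, $\g_{\le1/2}$ and the character of $\g_{\le0}$. Put $\Upsilon=\frac12\bar\lambda\Ad_r\Lambda-\Ad^{-1}_{\cV_0m}B_\bz$. Then \eqref{eq:I} and \eqref{eq:II} become
\begin{equation}\label{eq:CR}
\partial_\bz X=\Upsilon^{(1/2)},\quad\partial_\bz Y=\Upsilon^{(1)}+\tfrac12[X,\Upsilon^{(1/2)}],\quad\partial_\bz\kappa=\bar\lambda w-2\ip H\Upsilon .
\end{equation}
We abbreviate this as $\partial_\bz\varphi=\Phi(\varphi,\bar\varphi,B_\bz)$. Equation \eqref{eq:III} fixes the field strength of $B$:
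\begin{equation}\label{eq:Gauss}
F^B_{z\bz}=\Psi(\varphi,\bar\varphi)\equiv\tfrac14|\lambda|^2\,\Theta\Ad_\cV\big(8aH+(TH)_\pp\big)\in i\g_\Theta .
\end{equation}
Horizontality is
\begin{equation}\label{eq:hor}
\partial_zY=\tfrac12[X,\partial_zX]-\big(\Ad^{-1}_{\cV_0m}B_z\big)^{(1)} .
\end{equation}
The functions $\Phi$ and $\Psi$ are analytic, and $\Phi$ is affine in $B_\bz$.

\begin{lemma}\label{lem:analytic}
Every smooth solution of \eqref{eq:CR} and \eqref{eq:Gauss} is locally gauge equivalent to a real analytic one with
\begin{equation}\label{eq:radial}
B=\tau\,(z\,\dd\bz-\bz\,\dd z),\qquad\tau(z,\bz)=\int_0^1s\,\Psi(sz,s\bz)\,\dd s .
\end{equation}
\end{lemma}

\begin{proof}
After a small disc is rescaled to unit size, $B$ is small in $C^{1,\alpha}$. The equation for a gauge transformation to Coulomb gauge, equal to $1$ on the boundary, linearizes at $B=0$ to the Dirichlet Laplacian. The implicit function theorem solves it, whether or not the gauge group is compact.

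In Coulomb gauge \eqref{eq:Gauss} reads $2\partial_zB_\bz=\Psi-[B_z,B_\bz]$. With \eqref{eq:CR}, this is a system with Cauchy--Riemann principal part and analytic nonlinearity. Its solutions are smooth by elliptic regularity, and smooth solutions of analytic elliptic systems are analytic \cite{Morrey}.

Parallel transport along rays from the origin is an analytic gauge transformation to $zB_z+\bz B_\bz=0$. In that gauge $B$ has the form \eqref{eq:radial}, and $F^B_{z\bz}=(2+z\partial_z+\bz\partial_\bz)\tau$. Integrating along rays gives the formula for $\tau$.
\end{proof}

\subsection{General solution}

By a \emph{marked solution} we mean the germ at a point $o$ of a solution with a timelike Killing spinor, together with a Lorentz frame and gauge frames at $o$ in which $\zeta(o)=\sigma$. We identify marked solutions that are related by diffeomorphisms and gauge transformations preserving these data. In particular $f(o)=1$, and $\cV_0=\cV(o)\in G$ is well defined. Every timelike solution can be marked at any point, after a constant rescaling of its Killing spinor.

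We use the classical device of treating $\bz$ as an independent complex variable $\tz$, which turns an elliptic system into a characteristic initial value problem \cite{Vekua}. The analytic continuation of $\bar\varphi$ is $\varphi^*(z,\tz)=\overline{\varphi(\overline{\tz},\bz)}$.

\begin{theorem}\label{thm:main}
Fix any embedding tensor and any $\cV_0\in G$. The marked solutions with $\cV(o)=\cV_0$ correspond one-to-one to germs of holomorphic maps $X_0:\CC\to\g_{1/2}$ with $X_0(0)=0$. The solution attached to $X_0$ is obtained as follows. Put
\begin{equation}\label{eq:data}
\varphi_0(z)=\Big(X_0,\ \tfrac12\int_0^z[X_0,\dd X_0],\ 0\Big).
\end{equation}
Starting from $\varphi_0$, the iteration of
\begin{equation}\label{eq:fixed}
\begin{aligned}
\varphi(z,\tz)&=\varphi_0(z)+\int_0^{\tz}\Phi(\varphi,\varphi^*,z\tau)(z,s)\,\dd s,\\
\tau(z,\tz)&=\int_0^1s\,\Psi(\varphi,\varphi^*)(sz,s\tz)\,\dd s
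\end{aligned}
\end{equation}
converges uniformly near the origin. At $\tz=\bz$ its limit determines the fields through \eqref{eq:factor}, \eqref{eq:radial}, \eqref{eq:V} and \eqref{eq:fields}.
\end{theorem}

\begin{proof}
\emph{Existence.} Choose $\delta>0$ such that $\Psi$ and the coefficients of $\Phi$ are holomorphic and bounded for $|\varphi|,|\varphi^*|<2\delta$. Consider the Banach space of bounded holomorphic functions on the bidisc $|z|,|\tz|<\varrho$. The map $\varphi\mapsto\varphi^*$ is an isometry of it.

On the ball of radius $\delta$, the integral in the first line of \eqref{eq:fixed} has norm $O(\varrho)$ and Lipschitz constant $O(\varrho)$. Also $\varphi_0=O(\varrho)$. For small $\varrho$, \eqref{eq:fixed} is thus a contraction of this ball, and it has a unique fixed point. At $\tz=\bz$ we have $\tau\in i\g_\Theta$, so $B$ is real, and \eqref{eq:CR} and \eqref{eq:Gauss} hold.

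It remains to impose horizontality. On the line $\tz=0$ the component $B_z=-\tz\tau$ vanishes and $\varphi=\varphi_0$. Hence \eqref{eq:hor} holds there by \eqref{eq:data}, which means $C(z,0)=0$. The analytic continuation of \eqref{eq:prop} is, for each $z$, a linear homogeneous ordinary differential equation in $\tz$. Therefore $C\equiv0$. Theorem~\ref{thm:propagation} provides $f$ and $\omega$, and theorem~\ref{thm:reduction} gives a solution.

\emph{Completeness and uniqueness.} Take any marked solution. By theorem~\ref{thm:reduction} and lemma~\ref{lem:analytic} we may assume that it is analytic and in the gauge \eqref{eq:radial}. We place $o$ at the origin, with $\lambda(0)=1$. For a given coordinate $z$, the marking fixes the radial gauge uniquely.

Now change the holomorphic coordinate. The quantities $X$, $Y$ and $e^\kappa\dd z$ are unchanged, but a gauge transformation $k$ with $k(0)=1$ is needed to restore radial gauge. Both radial connections vanish along $\tz=0$, so $k(z,0)=1$. Refactorizing \eqref{eq:factor} shows that the transformed $\varphi$ is a holomorphic function of $k$ and $\varphi$, equal to $\varphi$ when $k=1$. Hence $X(z,0)$, $Y(z,0)$ and the one-form $e^{\kappa(z,0)}\dd z$ do not depend on the coordinate.

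There is thus exactly one coordinate centred at $o$ in which $\kappa(z,0)=0$. In it we define $X_0(z)=X(z,0)$, which is an invariant of the marked solution. Equation \eqref{eq:hor} at $\tz=0$ shows that $\varphi(z,0)$ is given by \eqref{eq:data}. So $\varphi$ solves \eqref{eq:fixed}, and on a small bidisc it is the unique fixed point. Finally, $f$ is fixed by $f(o)=1$, and $\omega$ is fixed up to a redefinition of $t$.
\end{proof}

The data $(\cV_0,X_0)$ make no reference to $\Theta$. The theorem therefore gives a canonical bijection between the marked solutions of any gauging and those of the ungauged theory. In particular, every gauging has timelike supersymmetric solutions through every point of its scalar manifold, whether or not it has a supersymmetric vacuum.

\begin{example}
Suppose that $S=a\,1$ with $a\ne0$ and $M=0$ at $\cV_0$. Then $\Lambda=0$ and $TH\in\g_0$ there. The choice $X_0=0$ gives constant scalars and $f=1$. Equations \eqref{eq:II} and \eqref{eq:III} reduce to $\partial_z\partial_\bz\ln|\lambda|^2=8a^2|\lambda|^2$, with solution $|\lambda|=(1-4a^2|z|^2)^{-1}$. This is $\mathrm{AdS}_3$ of radius $1/(2|a|)$, fibred over the hyperbolic plane.
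\end{example}

\begin{example}
At the origin, $P_z=X_0'(0)+\frac12\bar\Lambda^{(-1/2)}$, so $\ip{P_z}{P_z}=\ip{X_0'(0)}{\bar\Lambda}$. If $\Lambda^{(1/2)}\neq0$, this is nonzero for generic $X_0$. Then $P_z$ is not nilpotent, and the solution is invisible to a classification by nilpotent orbits.
\end{example}

\section{Ungauged half-maximal solutions}\label{sec:ungauged}

\subsection{Closed form}

For $\Theta=0$ the iteration stops at once. We have $\varphi=\varphi_0$, $f=1$ and $\omega=0$, and $|\lambda|=|e^{\ell(r)}|$. We evaluate this for $G=\SO(8,n)$, which preserves $I=\mathrm{diag}(1_8,-1_n)$. A global symmetry sets $\cV_0=1$.

By triality, $\ip\xi{\xi'}=\frac12\tr\xi\xi'$ on $\CC^{8+n}$, and $H$ has eigenvalues $-\frac12,0,\frac12$ there. Call the eigenspaces $W_-$, $\CC^n$ and $W_+$. The isotropic four-plane $W_+$ consists of the vectors that annihilate the spinor $\sigma$, and $\g_{1/2}=W_+\otimes\CC^n$. Choose a unitary basis $\nu_1,\dots,\nu_4$ of $W_+$, and let $\hat e_1,\dots,\hat e_n$ be the standard basis of $\CC^n$. In the basis $(\bar\nu_j,\hat e_r,\nu_j)$,
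\[
m=\exp\begin{pmatrix}0&0&0\\X&0&0\\Y&X^T&0\end{pmatrix},\qquad Y^T=-Y ,
\]
where $X$ is now an $n\times4$ matrix. Put $U=Y+\frac12X^TX$. The four vectors
\[
Z_j=m\bar\nu_j=\bar\nu_j+X_{rj}\hat e_r+U_{ij}\nu_i
\]
form an $(8+n)\times4$ matrix $Z$, which we write in the real orthonormal basis. Equation \eqref{eq:data} becomes $\dd U=X^T\dd X$. This is the contact system for horizontal curves in a period domain of weight two \cite{CT}.

\begin{theorem}\label{thm:closed}
Let $X(z)$ be any holomorphic $n\times4$ matrix with $X(0)=0$. Put
\[
U=\int_0^zX^T\dd X,\qquad\Delta=Z^\dagger IZ=1-X^\dagger X+U^\dagger U .
\]
Near the origin,
\begin{equation}\label{eq:closed}
\dd s^2=-\dd t^2+\det\Delta\;\dd z\,\dd\bz,\qquad\cV\cV^T=4\,\mathrm{Re}\big(Z\Delta^{-1}Z^\dagger\big)-I
\end{equation}
is a timelike supersymmetric solution of the ungauged $\SO(8,n)$ theory. Up to a global symmetry, every timelike supersymmetric solution is locally of this form.
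\end{theorem}

\begin{proof}
By theorem~\ref{thm:main}, we only have to compute the fields. The element $r$ preserves $W_-$, on which it acts by a $4\times4$ matrix $r_-$. The vectors $\cV\bar\nu_j$ are the columns of $Zr_-$. They are orthonormal for the Hermitian form defined by $I$, so $r_-r_-^\dagger=\Delta^{-1}$.

On $\g_{\le0}$ we have $2\ip H\xi=-\tr\xi|_{W_-}$. Hence $e^{\ell(r)}=1/\det r_-$ and $|\lambda|^2=\det\Delta$. Let $\cV_8$ denote the first eight columns of $\cV$. Then $\cV\cV^T=2\cV_8\cV_8^T-I$ and $\cV_8\cV_8^T=2\,\mathrm{Re}(Zr_-r_-^\dagger Z^\dagger)$.
\end{proof}

\subsection{Amount of supersymmetry}

\begin{theorem}\label{thm:count}
Let $k$ be the dimension of the complex span of the four columns of $X$, regarded as functions of $z$. For $k=0,1,2,3,4$, the solution \eqref{eq:closed} has exactly $16,8,4,2,2$ real Killing spinors, respectively.
\end{theorem}

\begin{proof}
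Here $Q\in\g_0$ and $P_z\in\g_{1/2}$, so $W_\pm$ are $Q$-parallel. Let $\mathcal I\subset W_+$ be the smallest parallel subbundle with $P_z\in\mathcal I\otimes\CC^n$. Its annihilator $\mathcal I^\circ\subset W_-$ is the largest parallel subbundle of $W_-$ that $P$ kills.

We first find the rank of $\mathcal I$. A subbundle of $W_-$ is parallel and killed by $P$ exactly when it is parallel for $Q+P=\cV^{-1}\dd\cV$. This happens exactly when $\cV$ maps it to a constant subspace of $\CC^{8+n}$. A constant vector in $\cV W_-=Z\CC^4$ has the form $Zc$ with $c$ constant and $Xc\equiv0$. Conversely, $Xc\equiv0$ implies $Uc\equiv0$. So $\mathcal I^\circ$ has rank $4-k$, and $\mathcal I$ has rank $k$.

Let $\mathcal K$ be the bundle of chiral spinors annihilated by $\mathcal I$. It is parallel. In the Fock space built on $\sigma$ it is $\bigwedge^{\rm even}\mathcal I^\circ$, so its complex rank is $8,4,2,1,1$ for $k=0,\dots,4$. By \eqref{eq:gravcomplex}, the Killing spinor equations on this static background are
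\[
\big(\dd+Q-\tfrac i2\alpha\big)\zeta=0,\qquad\Gamma(\zeta)P_z=0 ,
\]
where $\alpha$ is the spin connection of the surface.

The vectors that annihilate all Killing spinors form a parallel subbundle of $W_+$. This subbundle contains the columns of $P_z$, and hence it contains $\mathcal I$. So every Killing spinor is a section of $\mathcal K$.

Conversely, any $\zeta\in\mathcal K$ satisfies $\Gamma(\zeta)P_z=0$. By \eqref{eq:cliff}, this gives $[\zeta\wedge v,P_z]=\frac12(v\cdot\zeta)P_z$ for all $v$. Then \eqref{eq:form} gives
\[
[P_z,P_\bz]\,\zeta=\tfrac12\ip{P_z}{P_\bz}\,\zeta .
\]
The curvature of $Q$ is $-[P_z,P_\bz]$. So the curvature of $\dd+Q-\frac i2\alpha$ acts on $\mathcal K$ as a scalar. That scalar vanishes, because $\sigma$ is a parallel section. Thus $\mathcal K$ is flat, and every vector in a fibre extends to a Killing spinor.
\end{proof}

A constant $\mathrm U(4)$ rotation makes all but $k$ columns of $X$ vanish. The general solutions with $8$, $4$ and $2$ real supersymmetries therefore depend on $n$, $2n$ and $4n$ holomorphic functions.

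\subsection{Comparison with Toda blocks}

\begin{example}
For $k=1$, let $x(z)\in\CC^n$ be the only nonzero column of $X$. Then
\[
\det\Delta=1-x^\dagger x+\tfrac14|x^Tx|^2 .
\]
These are cosmic strings \cite{GSVY} with target $\SO(2,n)/(\SO(2)\times\SO(n))$. For holomorphic $f_1$ and $f_2$, the choices $x=f_1(1,i)/\sqrt2$ and $x=\sqrt2f_2$ give $1-|f_1|^2$ and $(1-|f_2|^2)^2$. They are the two Liouville blocks of \cite{DMSS}.

The third block of \cite{DMSS} is half-supersymmetric and has $n=2$. The general such solution is $x=(f_1+f_2,\,i(f_1-f_2))/\sqrt2$, for which $\det\Delta=(1-|f_1|^2)(1-|f_2|^2)$. This block is thus a pair of Liouville fields rather than an $\SU(3)$ Toda system. Direct sums of blocks correspond to block diagonal $X$.
\end{example}

\begin{example}
Take $n=1$ and $X=(z,z^2,0,0)$. The nonzero block of $U$ and the conformal factor are
\[
\begin{pmatrix}z^2/2&2z^3/3\\z^3/3&z^4/2\end{pmatrix},\qquad\det\Delta=\Big(1-\frac{|z|^2}2-\frac{|z|^4}2+\frac{|z|^6}{36}\Big)^2 .
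\]
This solution has exactly four real supersymmetries. According to \cite{DMSS}, the only nontrivial timelike solution for $n=1$ is a Liouville block with eight.

The difference can also be seen in the bosonic fields. The Einstein equation gives $\varepsilon\equiv\ip{P_z}{P_\bz}=-\partial_z\partial_\bz\ln\det\Delta$. The Liouville block obeys the coordinate-independent equation $\partial_z\partial_\bz\ln\varepsilon=\varepsilon$. Here $\varepsilon=1+5|z|^2+O(|z|^4)$, which violates it at the origin.
\end{example}

Two steps in \cite{DMSS} account for the missing solutions and the different count. Section 5.1 of that paper assumes that the stabilizer of $P_z$ is trivial. However, $Q_\bz$ is complex, and its components in the stabilizer of $P_z$ in $\kk^\CC$ drop out of the equation for $P_z$ but still contribute to the curvature.

In addition, supersymmetries are counted there by the kernel of the dilatino equation at a point. This is only an upper bound, since the kernel need not be parallel. In the last example $P_z$ has rank one, whereas $k=2$. The list of possible numbers of supersymmetries in \cite{DMSS} is nevertheless confirmed by theorem~\ref{thm:count}.

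\section{Discussion and comments}\label{sec:discussion}

We have parametrized the timelike supersymmetric solutions of all three-dimensional supergravities with $N>4$ by free holomorphic functions, for every gauge group in $G$ that supersymmetry allows. The argument uses only the grading defined by the Killing spinor and the two constraints on the embedding tensor. The gauging changes the solutions, but it does not change the data that label them.

Our results are local. For a general gauging the solution is a convergent iteration rather than a closed formula, and we have not determined its maximal domain. Near a supersymmetric anti-de Sitter vacuum it would be interesting to know which functions $X_0$ give smooth, asymptotically anti-de Sitter spacetimes. The superstrata of \cite{MWW,HW} suggest that there are many.

We have also not treated null Killing spinors in the gauged theories. In the ungauged half-maximal theory the null solutions are the pp-waves of \cite{DSS}. Together with theorem~\ref{thm:closed}, they give all of its supersymmetric solutions locally.

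\appendix

\section{Spin structure of timelike backgrounds}\label{app:spin}

The volume form is $e^0\wedge e^1\wedge e^2$, so that
\[
*e^0=-e^1\wedge e^2=-\tfrac i2\theta\wedge\bt,\qquad *\theta=ie^0\wedge\theta .
\]
The gamma matrices are real, with $\{\gamma_a,\gamma_b\}=2\eta_{ab}$ and $\gamma_{012}=1$. On $\zeta\in\CC^N$ they act by
\[
\gamma_0\zeta=i\zeta,\qquad\gamma_1\zeta=\bar\zeta,\qquad\gamma_2\zeta=i\bar\zeta .
\]
The bilinear vector has components $V^0=\zeta\cdot\bar\zeta$ and $|V^1+iV^2|=|\zeta\cdot\zeta|$. If it is timelike, then $\zeta$ is null in its rest frame. Since $\SO(N)$ acts transitively on null vectors of a given Hermitian norm, we obtain \eqref{eq:spinor}.

Let $\Omega^{ab}$ be the spin connection, and put $\alpha=\Omega^{12}$ and $\beta=\Omega^{01}+i\Omega^{02}$. These one-forms are uniquely determined by
\begin{equation}\label{eq:torsion}
\dd e^0=-\mathrm{Re}(\bar\beta\wedge\theta),\qquad\dd\theta=i\alpha\wedge\theta-\beta\wedge e^0 .
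\end{equation}
The gravitino equation \eqref{eq:gravitino} is
\begin{equation}\label{eq:gravcomplex}
\dd\zeta-\tfrac i2\alpha\zeta+\tfrac i2\beta\bar\zeta+Q\zeta+ie^0S\zeta+\theta S\bar\zeta=0 .
\end{equation}
Insert $\zeta=\sqrt f\sigma$, and write $Q\sigma=iq\sigma+(Q\sigma)^\perp$, where $iq=\ip HQ$ and $q$ is real. The components along $\sigma$, along $\bar\sigma$ and orthogonal to both give
\begin{gather*}
\dd\ln f=-\bar w\theta-w\bt,\qquad\alpha=2q+2ae^0-i(\bar w\theta-w\bt),\\
\beta=-2we^0+2ia\theta,\qquad(Q\sigma)^\perp=-ib\,e^0-\bar b\,\theta .
\end{gather*}
We have $(\sigma\wedge b)\bar\sigma=-b$. So, by \eqref{eq:aw} and lemma~\ref{lem:w}, the last equation and its conjugate are \eqref{eq:grav1}.

By the uniqueness of the spin connection, the expressions for $\alpha$ and $\beta$ are equivalent to the equations obtained by substituting them in \eqref{eq:torsion}:
\[
\dd e^0=\dd\ln f\wedge e^0-4a\,e^1\wedge e^2,\qquad\dd\theta=(2iq+4iae^0-w\bt)\wedge\theta .
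\]
Since $\ip H\cB=i(q+2ae^0)$, these are the last two equations of \eqref{eq:grav2}.

\section{Proof of lemma \ref{lem:ward}}\label{app:ward}

Let $v$ be a real unit vector orthogonal to $\sigma$. Put $E_+=\sigma\wedge v$ and $E_-=v\wedge\bar\sigma=-\bar E_+$. Then
\[
[H,E_\pm]=\pm E_\pm,\qquad[E_+,E_-]=H,\qquad\ip{E_+}{E_-}=1 .
\]
These three elements span the rotation algebra $\mathfrak s$ of the space $\CC^3$ spanned by $\sigma,\bar\sigma,v$. As $v$ varies, $E_-$ spans $\g_{-1}$, so it suffices to pair the claimed identity with $E_-$.

Write $x=TE_+$, $y=TE_-$ and $h=TH$, and denote the adjoint action by juxtaposition. We have $\ip\Lambda{E_-}=\delta_{E_-}w=2T(H,E_+)$ and $\bar\Lambda=-2[E_-,y]$. By \eqref{eq:grad},
\[
\ip{\delta_{\bar\Lambda}\Lambda}{E_-}=4\ip{y}{E_-(Hx+E_+h)} .
\]
The quadratic constraint \eqref{eq:quad} gives
\[
\ip y{Hh}=\ip{E_-}{T[H,TH]}=0,\qquad\ip y{E_-x}=\ip{T[TE_-,E_-]}{E_+}=0 .
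\]
Hence the lemma is equivalent to
\begin{equation}\label{eq:Q}
\mathcal Q\equiv4\ip y{E_-(Hx+E_+h)}+2\ip y{Hh-E_-x}=8a\,T(H,E_-)+\ip{y_\pp}{h_\pp}.
\end{equation}

Under $\mathfrak s$, the algebra $\g^\CC$ is an orthogonal sum of the doublets in $\pp^\CC$, the triplet $\mathfrak s$ itself, $N-3$ triplets $\CC^3\wedge v'$, and singlets. Here $v'$ runs over a real orthonormal basis of the complement of $\CC^3$. The quantity $\mathcal Q$ is the sum of the contributions of these pieces, and singlets contribute nothing.

On doublets, $4E_-H=2E_-$ and $4E_-E_+=1-2H$. Their contribution is therefore $\ip{y_\pp}{h_\pp}$.

Identify a triplet equivariantly with $\mathfrak s$, and write the component of $x$ in it as $x_+E_++x_0H+x_-E_-$, and likewise for $y$ and $h$. Its contribution to $\mathcal Q$ is
\begin{equation}\label{eq:triplet}
4y_0h_0+2(y_-h_+-y_0x_+)+2y_+(h_--x_0),
\end{equation}
times a normalization factor that equals $1$ for $\mathfrak s$ itself.

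For $\mathfrak s$ itself, the symmetry of $T$ gives $x_+=y_-$, $h_-=x_0$ and $h_+=y_0=T(H,E_-)$. Also $h_0=2a$. So \eqref{eq:triplet} equals $8a\,T(H,E_-)$.

For the triplet $\CC^3\wedge v'$ we use the linear constraint \eqref{eq:lin}. Let $\xi\in\mathfrak s$. The component of $S\xi+\xi S$ in this triplet is $(\xi Sv')\wedge v'$. The component of $\Xi(\xi)$ is an $\mathfrak s$-equivariant function of $\xi$, because the contraction of $\Xi$ with $v'$ restricts to a multiple of the volume form of $\CC^3$. So the component of $T\xi$ has the form $c\,\xi+[s,\xi]$, for a number $c$ and an element $s=s_+E_++s_0H+s_-E_-$. This gives
\[
x_+=c+s_0,\quad y_-=c-s_0,\quad h_0=c,\quad y_+=0,\quad y_0=-h_+=s_+ .
\]
Then \eqref{eq:triplet} equals $4cs_+-2s_+(c-s_0)-2s_+(c+s_0)=0$. Adding all the contributions proves \eqref{eq:Q}.\qed

\end{document}
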